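\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\A}{{\cal A}}
\newcommand{\R}{{\cal R}}
\newcommand{\D}{{\cal D}}
\newcommand{\HS}{{\cal H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}
\begin{center}
{\Large\bf Minimal CP Violation -- One Phase, One Invariant
and a Coxeter Number}\\[1.5cm]
{\Large\bf Abstract}
\end{center}
The Kobayashi--Maskawa (KM) ansatz with three families is predictive
because it has a single phase. One invariant $J$ then controls all CP
violation, and CP-even quantities fix $|J|$. I determine which other
theories have this structure. For any connected flavour group and any
complex or Hermitian couplings, three properties are shown to be
equivalent: there is exactly one phase; all CP-odd invariants are
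multiples of one non-zero invariant $J$; CP can be broken, yet the
CP-even invariants are generated without any relation. In every such
theory $J$ is the flavour average of the area of a triangle, and it is
the Poisson bracket of two CP-even generators. Its order in the couplings
is the Coxeter number of an ADE diagram attached to the theory. The order
twelve of Jarlskog's determinant is the Coxeter number of $E_6$. For
couplings of Dirac type I list all theories with one phase. They fall
into four classes, and that of the KM ansatz is the only exceptional one.
\vfill
\end{titlepage}

\begin{quotation}
\noindent In der Beschr\"ankung zeigt sich erst der Meister.

\medskip
\noindent It is in limitation that the master first shows himself.
\begin{flushright}{\em J. W. v. Goethe}\end{flushright}
\end{quotation}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%

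The central thesis of Bigi's lectures \cite{BIGI} is that the KM ansatz
\cite{KM} breaks CP in a minimal way, and that it therefore makes firm
predictions for beauty decays. Three facts underlie this thesis:
\begin{itemize}
\item Two families have no irremovable phase, and three have exactly one.
\item The six unitarity triangles share one area, so that a single number
measures CP violation.
\item This area is determined by the sides, which are CP-even.
\end{itemize}
All three are derived from the unitarity of a $3\times3$ matrix. Are they
accidents of that matrix, or does minimality itself enforce them?

I will show that minimality enforces them, in a stronger form and without
any reference to a mixing matrix. The result covers Dirac and Majorana
masses, Yukawa couplings and scalar potentials, with any number of
fields. It concerns the structure of CP violation; I do not sharpen the
numerical prediction for any particular $B$ decay.

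%%%%%%%%%%%
\subsection{Earlier Work}
%%%%%%%%%%%

Jarlskog \cite{JARLSKOG} and Bernab\'eu, Branco and Gronau \cite{BBG}
expressed CP violation through basis invariants. Santamaria
\cite{SANTA} counted phases from the broken flavour symmetries. Jenkins
and Manohar \cite{JM} determined the full ring of invariants for three
quark families and for two Majorana flavours. In both cases they found
freely generated CP-even invariants and one CP-odd generator. Later work
has treated larger models one at a time \cite{HJMT,BGGR,BR}.

Three mathematical results come close to the present one:
\begin{itemize}
\item The case of {\em no} phase is understood. Akhiezer and P\"uttmann
\cite{AP} showed that complex conjugation preserves every orbit exactly
when the action is multiplicity free.
\item Cramp\'e, Poulain d'Andecy and Vinet \cite{CPV} studied the
invariants of two $3\times3$ matrices in the Clebsch--Gordan problem of
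$sl(3)$. They obtained their brackets and found an $E_6$ symmetry. The
Standard Model instance of Theorem 1 is thus known, in another guise.
\item Panyushev \cite{PAN} conjectured that the invariants attached to a
homogeneous space of complexity one obey at most one relation. He
verified this case by case for two classes of such spaces.
\end{itemize}
I know of no earlier statement valid for all theories with one phase.
My proof relies on the theory of moment maps due to Knop and Losev.
What I use of it is stated in Sect.~\ref{TOOLS}.

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Theories with a Single Phase}
%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{General Formalism}

Collect the couplings into a vector $v\in V=\C^n$. Changes of flavour
basis form a compact {\em connected} group $K$, which acts unitarily on
$V$. Let $G$ be its complexification and $\g$ the Lie algebra of $G$.
There is always an orthonormal basis of $V$ in which the Cartan
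generators are real and diagonal and the raising operators are real.
CP is the map $v\to\bar v$ in such a basis. For a gauge theory of Weyl
fermions and complex scalars, with $K=\prod U(n_i)$, this is the usual
conjugation of the coupling constants \cite{GR}.

CP is conserved if a change of basis undoes it, i.e.\ on the set
\begin{equation}
{\cal C}=\{v:\ \bar v\in Kv\}\; .
\end{equation}
The {\em number of phases} $p$ is the real codimension of $\cal C$. It
counts the real conditions that have to be imposed to conserve CP.

Let $\A$ be the ring of $K$-invariant polynomials in $v$ and $\bar v$,
graded by total degree. Treating $v$ and $\bar v$ as independent, one has
$\A=\C[V\oplus V^*]^G$. CP acts on $\A$ as the exchange $\sigma$ of $v$
and $\bar v$, and splits it into even and odd parts:
\begin{equation}
\A=\A_+\oplus\A_-\; .
\end{equation}
Both parts are spanned by real-valued functions. Invariants separate the
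orbits of a compact group, so $\cal C$ is the common zero set of $\A_-$.
The ring $\A$ is closed under the Poisson bracket
\begin{equation}
\{f,g\}=i\sum_a\left(
\frac{\partial f}{\partial v_a}\frac{\partial g}{\partial\bar v_a}-
\frac{\partial f}{\partial\bar v_a}\frac{\partial g}{\partial v_a}\right) .
\label{BRACKET}
\end{equation}
This bracket lowers the degree by two and changes sign under $\sigma$.
The bracket of two even invariants is therefore odd.

{\em Hermitian} couplings, such as scalar mass matrices and quartic
couplings, are included by writing $H=YY^\dagger$. Here $Y$ is a square
matrix, and a new unitary factor of $K$ acts on it from the right. The
invariants of this factor are freely generated by the entries of $H$, so
$\A$ and $\sigma$ are unchanged. A Hermitian coupling thus has degree
two. Lemma 1 below holds in either description; hence $p=1$ has the same
meaning in both.

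\subsection{The Main Result}

\head{Theorem 1.} {\em The following statements are equivalent:
\begin{enumerate}
\item[(a)] There is exactly one phase, $p=1$.
\item[(b)] $\A_-=J\A_+$ for some invariant $J\neq0$.
\item[(c)] $\A_-\neq0$, and $\A_+$ is generated by algebraically
independent homogeneous invariants.
\end{enumerate}
If they hold, the generators $C_1,\dots,C_r,x,y$ of $\A_+$ can be chosen
such that the $C_i$ have zero bracket with all invariants and
\begin{equation}
J=\{x,y\}\; ,\qquad J^2=F(C_1,\dots,C_r;x,y)\; ,
\label{MAIN}
\end{equation}
with $F$ a polynomial. The second equation is the only relation in $\A$.
The surface $J^2=F(0;x,y)$ is a Kleinian singularity or a plane. The
degrees are those of Table \ref{ADE}; in particular
\begin{equation}
\deg J=h\; ,
\end{equation}
the Coxeter number of that singularity.}

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|c|}
\hline
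Type & Normal form of $F(0;x,y)$ & $\deg x$ & $\deg y$ & $\deg J=h$\\
\hline\hline
$A_m$, $m\geq0$ & $x^{m+1}+y^2$ & 2 & $m+1$ & $m+1$\\ \hline
$D_m$, $m\geq4$ & $x^{m-1}+xy^2$ & 4 & $2m-4$ & $2m-2$\\ \hline
$E_6$ & $x^4+y^3$ & 6 & 8 & 12\\ \hline
$E_7$ & $x^3y+y^3$ & 8 & 12 & 18\\ \hline
$E_8$ & $x^5+y^3$ & 12 & 20 & 30\\ \hline
\end{tabular}
\caption{The allowed types. $A_0$ denotes the plane.}
\label{ADE}
\end{table}

The equivalence of (a) and (b) is elementary and is shown in
Sect.~\ref{ONE}. The main work is to derive (c) and Eq.~(\ref{MAIN});
this is done in Sect.~\ref{FREE}.

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{One Phase, One Invariant}
\label{ONE}
%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{A Greatest Common Divisor}

\head{Lemma 1.} {\em (a) and (b) are equivalent, and (c) implies them.}

\medskip
Let $p=1$. Real polynomials without a common factor vanish together only
in codimension two or more. The real odd invariants therefore have a
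non-constant greatest common divisor $J$ in the ring of all real
polynomials. It is homogeneous, since it divides a homogeneous
polynomial.

Both $K$ and $\sigma$ preserve $\A_-$, so they can only multiply $J$ by
real numbers. A compact connected group has no non-trivial real
character. Hence $J$ is invariant, and $\sigma J=\pm J$. If $J$ were
even, dividing an odd invariant of lowest degree by $J$ would give an odd
invariant of still lower degree. So $J$ is odd, and (b) follows.

Conversely assume (b). The part of $\A_-$ of lowest degree is
one-dimensional, so $J$ can be taken real. Then ${\cal C}=\{J=0\}$. Since
$J$ changes sign, this set separates the space of couplings and has
codimension one.

Finally assume (c). The ring $\A$ is Cohen--Macaulay \cite{HR} and finite
over the polynomial ring $\A_+$. It is therefore a free graded
$\A_+$-module, and so is its summand $\A_-$. The latter has rank one,
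which is (b). Q.E.D.

\subsection{The Triangle behind $J$}

Let $B\subset G$ be the Borel subgroup generated by the Cartan and
raising operators. Let $M_\lambda$ be the space of polynomials in $v$
alone that are highest weight vectors of weight $\lambda$. It has a basis
of homogeneous polynomials with real coefficients. Two integers are
attached to $V$:
\begin{itemize}
\item the {\em rank} $r$ of the lattice spanned by the $\lambda$ with
$M_\lambda\neq0$;
\item the {\em complexity} $c$, the codimension of a generic $B$-orbit in
$V$. It equals the transcendence degree of the field $\C(V)^B$ of
$B$-invariant rational functions.
\end{itemize}
The rings $M=\bigoplus M_\lambda$ and $\A$ are finitely generated, with
Krull dimensions $r+c$ and $r+2c$, respectively
\cite{KNOP90,TIM,PAN}.

For $f,g\in M_\lambda$ define the flavour average
\begin{equation}
\langle f,g\rangle=\int_K dk\; f(kv)\,g(\bar k\bar v)\; .
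\label{AVERAGE}
\end{equation}
By Schur orthogonality this is an isomorphism of graded vector spaces
from $\bigoplus M_\lambda\otimes M_\lambda$ onto $\A$. Substituting
$k\to\bar k$ shows that $\sigma\langle f,g\rangle=\langle g,f\rangle$.
Thus
\begin{equation}
\A_+\cong\bigoplus_\lambda S^2M_\lambda\; ,\qquad
\A_-\cong\bigoplus_\lambda\Lambda^2M_\lambda\; ,
\label{SYM}
\end{equation}
and the Hilbert series of $\A_\pm$ and $M$ obey
\begin{equation}
\HS_+(t)-\HS_-(t)=\HS_M(t^2)\; .
\label{HILBERT}
\end{equation}
In particular $p=0$ holds exactly if every $M_\lambda$ has dimension at
most one, i.e.\ if $c=0$ \cite{AP}.

\head{Lemma 2.} {\em (b) holds if and only if $c=1$. In that case
$\C(V)^B=\C(\zeta)$ with $\zeta=P_1/P_2$, where $P_1,P_2$ are coprime
homogeneous polynomials with real coefficients in one space
$M_{\lambda_0}$. One can take
\begin{equation}
J=\int_K dk\;{\rm Im}\left[P_1(kv)\,\overline{P_2(kv)}\right] ,
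\qquad d\equiv\deg J=\deg P_1+\deg P_2\; .
\label{TRIANGLE}
\end{equation}}

The integrand is twice the oriented area of the triangle with corners
$0,P_2,P_1$ in the complex plane.

Assume (b). The left side of Eq.~(\ref{HILBERT}) is then
$(1-t^d)\HS_+(t)$, which has a pole of order $r+2c-1$ at $t=1$. The right
side has a pole of order $r+c$. Hence $c=1$.

Now assume $c=1$. I use the standard pencil of a space of complexity one
\cite{TIM}. By L\"uroth's theorem, $\C(V)^B=\C(\zeta)$. Write
$\zeta=P_1/P_2$ in lowest terms; then $P_1$ and $P_2$ are eigenvectors of
$B$ with a common weight $\lambda_0$. Any two generators of the field are
related by a M\"obius map, so the span of $P_1,P_2$ is unique. It is
therefore stable under rescaling of $v$ and under conjugation of the
coefficients, and it has a real homogeneous basis.

For non-zero $f,g\in M_\lambda$ one has
$f/g=\phi(P_1,P_2)/\chi(P_1,P_2)$, with coprime binary forms $\phi,\chi$
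of equal degree. Non-proportional linear combinations of $P_1$ and $P_2$
are coprime, so this fraction is in lowest terms. Hence $f=s\,\phi(P)$
and $g=s\,\chi(P)$ with a highest weight vector $s$.

The polynomial $\phi(a)\chi(b)-\chi(a)\phi(b)$ equals $a_1b_2-a_2b_1$
times a polynomial symmetric in $a$ and $b$. In the domain
$\bigoplus M_\lambda\otimes M_\lambda\subset M\otimes M$, multiplication
by $P_1\otimes P_2-P_2\otimes P_1$ is thus a bijection from the symmetric
onto the antisymmetric tensors. By Eq.~(\ref{SYM}),
$\HS_-=t^d\,\HS_+$.

The invariant (\ref{TRIANGLE}) is
$(\langle P_1,P_2\rangle-\langle P_2,P_1\rangle)/2i$. It is odd, non-zero
and of degree $d$. So $J\A_+$ is a subspace of $\A_-$ with the same
Hilbert series, and the two coincide. Q.E.D.

\subsection{Resume}

Whether a theory has one phase can be decided by linear algebra: the
Cartan and raising operators, applied to a generic $v$, must span a
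hyperplane in $V$. If they do, $J$ is the averaged area of one triangle
and divides every CP-odd invariant.

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Freedom of the CP-Even Invariants}
\label{FREE}
%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{The Tools}
\label{TOOLS}

The bilinears $v^\dagger Tv$, $T\in\g$, are the components of the moment
map $\mu:V\oplus V^*\to\g^*\cong\g$. Let $\R\subset\A$ consist of the
invariants that are algebraic over the Casimir polynomials of $\mu$.
Let $\D$ be the algebra of $K$-invariant differential operators on $V$
with polynomial coefficients. Filter it by the total degree in $v$ and
$\partial$. Replacing $\partial$ by $\bar v$ in the leading term
identifies the associated graded ring with $\A$.

I use the following published results.
\begin{enumerate}
\item[(T1)] $\R=\C[C_1,\dots,C_r]$ is a graded polynomial ring. It has
zero bracket with $\A$, and $\A$ is a free $\R$-module
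\cite{KNOP90,KNOP07}.
\item[(T2)] The ring $\A_0=\A/(C_1,\dots,C_r)$ is normal and
Cohen--Macaulay. This is Theorem 1.4(1) of \cite{LOSEV}. It applies
because symplectic representations are conical and untwisted, as shown
in the same paper.
\item[(T3)] Every homogeneous element of $\R$ is the leading term of a
central element of $\D$ \cite{KNOP94}; see also
\cite{LOSEV2}.\footnote{Knop filters by the order in $\partial$. Central
operators commute with $v\cdot\partial$, so each of their terms contains
equally many $v$'s and $\partial$'s. The two filtrations then give the
same leading term.}
\item[(T4)] Let $Z$ be a normal affine surface with a positive grading.
Suppose that away from the vertex it carries a nowhere vanishing two-form
of weight $w>0$. Then $Z$ is Gorenstein with a rational singularity
\cite{FW}. Hence it is a plane or a Kleinian singularity \cite{DURFEE}.
In the latter case there are three generators and one relation, whose
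degree is the sum of their degrees minus $w$.
\item[(T5)] The weights of an isolated quasi-homogeneous hypersurface
singularity are determined by its analytic type, provided the equation
is given weight one and all weights lie in $(0,1/2]$ \cite{SAITO}.
\end{enumerate}

From now on $c=1$. By (T1) and (T2), $Z={\rm Spec}\,\A_0$ is a normal
surface. Being a cone, it is irreducible and smooth away from its vertex.
The bracket descends to $\A_0$. So does $\sigma$, because it transposes
$\mu$ and therefore preserves $\R$.

\subsection{A Kleinian Surface}

\head{Lemma 3.} {\em The bracket vanishes at no point of $Z$ other than
the vertex.}

\medskip
The argument uses the Euler vector shifted by an $sl(2)$ triple, as in
the model varieties of \cite{LOSEV}. Represent the point by
$\xi\in V\oplus V^*$ with closed $G$-orbit. Its stabilizer $S$ is
reductive. All Casimirs of positive degree vanish on $e=\mu(\xi)$, so $e$
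is nilpotent. It lies in the reductive algebra $\g^S$. By the
Jacobson--Morozov theorem there is $\tau\in\g^S$ with $[\tau,e]=2e$; for
$e=0$ take $\tau=0$.

The vector $\eta=\xi-\tau\xi$ is fixed by $S$. Since $\mu$ is quadratic
and equivariant,
\begin{equation}
d\mu_\xi(\eta)=2e-[\tau,e]=0\; .
\end{equation}
With $\omega$ the symplectic form, this says that the $S$-invariant
covector $\omega(\eta,\cdot)$ annihilates $\g\xi$. It therefore extends
to an invariant section of the conormal bundle $I/I^2$, where $I$ is the
ideal of the orbit. By complete reducibility that section lifts to an
invariant $f\in I$. The Hamiltonian vector of $f$ at $\xi$ is thus
$\eta$, up to a non-zero constant. For homogeneous $g\in\A$ one finds
\begin{equation}
\{f,g\}(\xi)\;\propto\; dg_\xi(\eta)=(\deg g)\,g(\xi)\; .
\end{equation}
Away from the vertex this is non-zero for some $g$. Q.E.D.

\medskip
Two conclusions follow:
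\begin{itemize}
\item The inverse of the bracket is a two-form as in (T4), with $w=2$.
So $\A_0$ needs at most three generators.
\item Since $\sigma$ reverses a non-zero bracket, it acts non-trivially
on $\A_0$. Hence $J\neq0$ in $\A_0$. As the odd element of lowest degree,
$J$ is one of the minimal generators. By (b) the others can be chosen
even.
\end{itemize}

\subsection{$J$ as a Poisson Bracket}

Knowing that $Z$ is Kleinian is not enough, because such surfaces admit
several involutions that reverse the bracket \cite{HU}. On $xy=J^4$, for
example, the map $J\to-J$ has all the properties found so far. Yet there
$J$ is not a bracket, and the even functions obey a relation. One has to
show that CP never acts in this way.

\head{Lemma 4.} {\em There are real homogeneous $x,y\in\A_+$ with
$\{x,y\}=J$.}

\head{(A)} Suppose $q=\deg P_1-\deg P_2\neq0$, and put
$Q=\langle P_1,P_2\rangle$. Eq.~(\ref{BRACKET}) gives
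$\{v^\dagger v,Q\}=-iqQ$. Taking the real part,
\begin{equation}
\{v^\dagger v,\,{\rm Re}\,Q\}=q\,{\rm Im}\,Q=qJ\; .
\end{equation}
Both entries of this bracket are even, which settles this case.

\head{(B)} Suppose $\deg P_1=\deg P_2=d/2$. All of $\C(\zeta)$ is then
invariant under rescaling of $v$, so $M_{\lambda_0}$ lies entirely in
degree $d/2$. Its dimension $N$ is finite and at least two, and $\D$ acts
on it. I claim that $\A_0$ has {\em two} even minimal generators of
degree at most $d$.

For real $f,g\in M_{\lambda_0}$ replace $\bar v$ by $\partial$ in
Eq.~(\ref{AVERAGE}). This gives an operator of Capelli type in $\D$, of
degree $d$. Use the scalar product on polynomials in which $\partial_a$
is the adjoint of $v_a$. By Schur orthogonality the operator acts on
$M_{\lambda_0}$ as a non-zero multiple of $|f\rangle\langle g|$. The
operators of degree at most $d$ therefore yield {\em all} $N\times N$
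matrices. In particular central operators act as scalars.

If the claim were false, there would be at most one even generator $y$ of
degree at most $d$. Every invariant of degree at most $d$ would then lie
in $\R[y]+\C J$. Choose operators $\hat y,\hat J\in\D$ with leading terms
$y,J$. By (T3) and induction on the degree, every operator of degree at
most $d$ would be a polynomial in $\hat y$ with central coefficients,
plus a multiple of $\hat J$. By the Cayley--Hamilton theorem such
operators span a space of at most $N+1$ independent matrices on
$M_{\lambda_0}$. But $N^2>N+1$ for $N\geq2$. This proves the claim.

By (T4) we now have $\A_0=\C[x,y,J]/(\Phi)$, with $x,y$ even and
\begin{equation}
\deg x\leq d\; ,\quad \deg y\leq d\; ,\quad
\deg\Phi=\deg x+\deg y+d-2<3d\; .
\end{equation}
The polynomial $\Phi$ is irreducible, has no linear term and obeys
$\sigma\Phi=\pm\Phi$. It cannot be divisible by $J$, so it is even in
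$J$. Its degree then forces
\begin{equation}
\Phi=u(x,y)\,J^2-F_0(x,y)\; .
\end{equation}
If $u=0$, the surface would be singular along the whole line $x=y=0$.
So $u\neq0$. Its degree $\deg x+\deg y-d-2$ is smaller than both $\deg x$
and $\deg y$. Hence $u$ is a constant, and $d=\deg x+\deg y-2$.

Now $\A_0$ is algebraic over $\C[x,y]$ and its bracket is not zero.
Therefore $\{x,y\}\neq0$. Lift $x$ and $y$ to homogeneous elements of
$\A_+$. Their bracket is odd, non-zero and of degree $d$, so it is a
constant multiple of $J$. Passing to real or imaginary parts of $x$ and
$y$ and rescaling completes the proof. Q.E.D.

\subsection{Free Generators and the Coxeter Number}

Brackets of even invariants are divisible by $J$. Hence
\begin{equation}
\delta_xf=\frac{\{f,y\}}{J}\; ,\qquad \delta_yf=\frac{\{x,f\}}{J}
\end{equation}
are derivations of $\A_+$. They lower the degree by $\deg x$ and
$\deg y$, respectively. They annihilate $\R'=\R\cap\A_+$, a ring of
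dimension $r$, and they obey
\begin{equation}
\delta_xx=\delta_yy=1\; ,\qquad \delta_xy=\delta_yx=0\; .
\end{equation}
So $x$ and $y$ are algebraically independent over $\R'$. Since $\A_+$ has
dimension $r+2$, it is algebraic over $\R'[x,y]$. The derivation
$[\delta_x,\delta_y]$ vanishes on that subring and therefore on $\A_+$.

Taylor's formula for $\delta_x,\delta_y$ terminates, because they lower
the degree. It shows that $\A_+$ is the polynomial ring in $x,y$ over
their common kernel. This kernel has dimension $r$ and contains $\R'$, so
it is algebraic over $\R'$. By the definition of $\R$ it equals $\R'$.

Suppose $\R$ contained an odd element $Jg\neq0$. Then $J^2g^2\in\R'$
would not depend on $x,y$, and neither would its factor $J^2$. This would
give $J\in\R$, contradicting $J\neq0$ in $\A_0$. Hence $\R'=\R$ and
\begin{equation}
\A_+=\C[C_1,\dots,C_r,x,y]\; .
\end{equation}
This is (c). Since $\A=\A_+\oplus J\A_+$, the expression of $J^2$ through
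these generators is the only relation. Note that the argument applies to
{\em any} homogeneous even pair with $\{x,y\}=J$.

It remains to find the degrees. Put $a=\deg x$ and $b=\deg y$, so that
$d=a+b-2$.
\begin{itemize}
\item If $a$ or $b$ equals one, there is an invariant linear form
$\ell(v)$. Then $\ell(v)-\ell(\bar v)$ is odd, so $d=1$ and
$\{a,b\}=\{1,2\}$. As $Z$ is irreducible, $F(0;x,y)$ contains the
generator of degree two linearly. So $Z$ is a plane; this is type $A_0$.
\item Otherwise $a,b\leq d$. The equation $J^2=F(0;x,y)$ then has weights
$(a/2d,\,b/2d,\,1/2)$ in $(0,1/2]$, and their sum is $1+1/d$. By (T5)
they are the weights of one of the normal forms in Table \ref{ADE}. For
each of these the sum is $1+1/h$. Hence $d=h$, and $a,b$ are as listed,
up to order.
\end{itemize}
This completes the proof of Theorem 1. Q.E.D.

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The KM Ansatz among Its Relatives}
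%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{The Standard Model}

Put $H_u=Y_uY_u^\dagger$ and $H_d=Y_dY_d^\dagger$. For functions of
$H=YY^\dagger$ the bracket (\ref{BRACKET}) reads
$i\,\Tr([H,\nabla f]\,\nabla g)$. Take $x=\Tr H_u^2H_d$ and
$y=\Tr H_u^2H_d^2$. The contribution of $Y_d$ is
$i\,\Tr([H_d,H_u^2](H_u^2H_d+H_dH_u^2))=0$. That of $Y_u$ gives
\begin{equation}
\{x,y\}=i\,\Tr\!\left(H_u^2H_dH_uH_d^2-H_u^2H_d^2H_uH_d\right)
=-i\det[H_u,H_d]\; ,
\label{SM}
\end{equation}
where the last step holds for $3\times3$ matrices. This is Jarlskog's
determinant. The degrees $(6,8,12)$ are those of $E_6$.

\subsection{All Minimal Models of Dirac Type}

Describe a theory by a graph without loops; multiple edges are allowed.
A vertex $i$ stands for $n_i$ copies of one multiplet, and
$K=\prod U(n_i)$. An edge stands for an arbitrary complex matrix
transforming as $Y\to U_iYU_j^\dagger$. The quark sector of the Standard
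Model with any number of vector-like quarks is of this type.

Let $s_i$ be the sum of the $n_j$ over all edges leaving $i$. Whenever
$n_i\geq s_i$, lower $n_i$ by one, and delete the vertex if $n_i$ reaches
zero. Repeat this until $n_i<s_i$ everywhere. I call what remains the
{\em core}. The procedure is modelled on the reflections of quiver theory
\cite{KAC}.

\head{Theorem 2.} {\em CP is conserved for all couplings exactly if the
core is empty. There is one phase exactly if the core appears in Table
\ref{CORES}, and $\deg J$ then has the value given there.}

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}
\hline
Core & $\deg J$ & Type of the core\\
\hline\hline
Ring of $L\geq2$ vertices with $n_i=1$ & $L$ & $A_{L-1}$\\ \hline
A vertex 2 joined to three vertices 1 & 6 & $D_4$\\ \hline
Chain $1-2-2-1$ & 8 & $D_5$\\ \hline
Chain $2-3-2$ & 12 & $E_6$\\ \hline
\end{tabular}
\caption{The cores with one phase.}
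\label{CORES}
\end{table}

\head{(A) Pruning changes neither $c$ nor $d$.} Replacing a matrix $Y$ by
$Y^\dagger$ leaves $\A$ and $\sigma$ unchanged. By Eq.~(\ref{HILBERT}) it
also leaves $c$ unchanged. So the edges at $i$ can be combined into one
$n_i\times s_i$ matrix, on which the Borel group of $i$ acts by
triangular row operations. For every $n_i\geq s_i-1$, its generic orbits
are labelled by the complete flag spanned by the first $s_i-1$ rows.
Dropping the last row when $n_i\geq s_i$ therefore does not change
$\C(V)^B$. By Lemma 2 it does not change $d$ either.

\head{(B) Only the listed cores can occur.} The complexity is additive
over connected components. On each component one overall phase acts
trivially. Counting dimensions, each component of the core has
\begin{equation}
c\;\geq\sum_{\rm edges}n_in_j-\sum_i\frac{n_i(n_i+1)}{2}+1
=1+\frac12\sum_in_i(s_i-n_i-1)\;\geq1\; .
\end{equation}
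So $c=0$ exactly if the core is empty. And $c=1$ requires a connected
core with $s_i=n_i+1$ at every vertex.

Neighbouring $n_i$ then differ by at most one. A vertex with the largest
value $n$ has at least two edges, so $2(n-1)\leq n+1$ and $n\leq3$.
\begin{itemize}
\item For $n=3$ the neighbours are $(2,2)$, and they have no other edges.
\item For $n=2$ they are $(1,1,1)$ or $(2,1)$. A vertex 1 next to a
vertex 2 has no other edge. This gives the star and the chain $1-2-2-1$.
\item For $n=1$ every vertex has two edges, which gives a ring.
\end{itemize}

\head{(C) Each listed core has $c=1$.} Invariance under the Borel group
of a vertex amounts to invariance under $GL(n_i)$ with one extra flag.
The field $\C(V)^B$ can then be read off. Below $[\cdot,\cdot]$ is the
$2\times2$ determinant, and $e,e'$ span the lines fixed by $B$.
\begin{itemize}
\item For the cyclically oriented ring, $\zeta=Y_1\cdots Y_L$.
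\item The star gives four points on a projective line. Their only
invariant is the cross ratio
$\zeta=[y_1,y_2][y_3,e]/([y_1,y_3][y_2,e])$.
\item The chain $1-2-2-1$, with couplings $y,Y,y'$, gives the four points
$Yy,Ye,y',e'$. So $\zeta=[Yy,y'][Ye,e']/([Yy,e'][Ye,y'])$.
\item The chain $2-3-2$ gives three flags $(p_a,l_a)$ in $\C^3$. The flag
$a=0$ is fixed. For $a=1,2$ the vector $p_a$ is the first column of a
$3\times2$ coupling matrix, and the covector $l_a$ is the cross product
of its columns. The only invariant is the triple ratio
\begin{equation}
\zeta=\frac{l_0(p_1)\,l_1(p_2)\,l_2(p_0)}{l_0(p_2)\,l_1(p_0)\,l_2(p_1)}\; .
\end{equation}
\end{itemize}
All four fractions are in lowest terms, so Eq.~(\ref{TRIANGLE}) yields
$d=L,6,8,12$.

The ring falls under case (A) of Lemma 4 and has type $A$. For the three
trees each quadratic invariant $\Tr Y^\dagger Y$ generates a rephasing
that belongs to $K$. It thus has zero bracket with $\A$, which excludes
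type $A$. Then $h=6$ and $h=8$ leave only $D_4$ and $D_5$. The last core
has type $E_6$ by Eq.~(\ref{SM}). Q.E.D.

\medskip
The Standard Model with $n$ families is the chain $n-n-n$. Its core is
empty for $n\leq2$, equals $2-3-2$ for $n=3$, and is not in the table for
$n\geq4$. The original observation of Kobayashi and Maskawa is thus
recovered.

\subsection{Beyond Dirac Couplings}

Two familiar models illustrate the wider range of Theorem 1:
\begin{itemize}
\item The two-doublet Higgs potential with softly broken $Z_2$ has
$J={\rm Im}[\lambda_5^*(m_{12}^2)^2]$. Here $h=3$, and the type is $A_2$.
\item For two Majorana neutrinos and two charged leptons, $J$ has degree
eight in the mass matrices \cite{JM}. Both quadratic invariants generate
rephasings in $K$, so the type is $D_5$.
\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{What Minimality Implies}
%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Summary}

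For every theory with one phase the following statements hold.
\begin{itemize}
\item {\em One quantity controls all asymmetries.} A smooth invariant is
a smooth function of the polynomial generators \cite{SCHWARZ}.
Antisymmetrize this function in $J$ and use $J^2=F$. Any CP-odd
observable, such as a difference of conjugate decay rates, then takes the
form
\begin{equation}
{\cal O}=J\cdot g(C_1,\dots,C_r,x,y)
\end{equation}
with smooth $g$, wherever it is a smooth function of the couplings. This
extends the equality of the six triangle areas.
\item {\em CP-even data fix its size.} There are exactly as many basic
CP-even invariants as physical parameters, and $J^2$ is a polynomial in
them. This extends Heron's formula for the unitarity triangle.
\item {\em Its order is a Coxeter number.} No CP-odd flavour singlet can
be built at order lower than $h$ in the couplings.
\item {\em It runs multiplicatively.} With polynomial beta functions,
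$dJ/d\ln\mu$ is an odd invariant at each loop order. It therefore equals
$J$ times an even one.
\end{itemize}
With two or more phases there is no single $J$, and the CP-even
generators necessarily obey relations.

\subsection{Outlook}

Two questions are left open.
\begin{itemize}
\item I have exhibited the types $A_m$, $D_4$, $D_5$ and $E_6$. Theorem 1
also allows $D_m$ with $m\geq6$, $E_7$ and $E_8$. I have not decided
whether these occur.
\item Connectedness of $K$ enters already in Lemma 1. Discrete flavour
groups, and the orthogonal groups acting on real scalars, are not
covered.
\end{itemize}

\end{document}
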